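\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Conductivity of Coniglio-Klein clusters near the spanning-tree limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reduced conductivity exponent $t/\nu$ of the critical Coniglio-Klein clusters of the two-dimensional $q$-state Potts model to first order in $\sqrt q$. Pos\'e, Ara\'ujo, and Herrmann conjectured that $40g\,t/\nu=72+20g-3g^2$ for $0\le q\le4$, where $g$ is the Coulomb gas coupling. Expanding about uniform spanning trees ($g=2$), we obtain $t/\nu=5/4+(2m-7/8)(g-2)+o(g-2)$, where $m$ is a universal average over SLE$_2$ loops. We then show, without numerical input, that $0.1765<m\le2/\pi^2$. The slope at $g=2$ therefore lies between $-0.5220$ and $-0.4697$, whereas earlier bounds allowed any value between $-7/8$ and $1/8$. The conjecture has slope $-0.525$, so it fails for all sufficiently small $q>0$. The bounds on $m$ follow from published theorems on Liouville quantum gravity. The expansion rests on the usual scaling assumptions of perturbation theory, which we state.
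\end{abstract}

\maketitle

\section{Introduction}

The $q$-state Potts model contains spanning trees, bond percolation, and the Ising model in a single family \cite{Wu}. Its critical point is the percolation threshold of the Coniglio-Klein, or Fortuin-Kasteleyn, clusters \cite{FK,CK}. In two dimensions, many fractal dimensions of these clusters are known exactly as functions of the Coulomb gas coupling $g\in[2,4]$, defined by $q=2+2\cos(g\pi/2)$. Those of the red bonds and of the external perimeter are rational in $g$ \cite{Coniglio,Duplantier}. That of the backbone was recently found to solve a transcendental equation \cite{NQSZ}.

Transport is less well understood. If the bonds are unit resistors, the conductivity between two points of a cluster at distance $L$ decays as $L^{-t/\nu}$. Pos\'e, Ara\'ujo, and Herrmann \cite{PAH} measured this exponent for seven values of $q$ between one and four, and conjectured that
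\begin{equation}\label{eq:conj}
\frac t\nu=\frac{9}{5g}+\frac12-\frac{3g}{40},\qquad 0\le q\le4 .
\end{equation}
This formula has the exact value $5/4$ at $q=0$ and agrees with all their measurements. At $q=1$ it gives $0.975$, below Grassberger's estimate $0.9826(8)$ \cite{Grassberger}. There is thus a numerical reason to doubt it, but we know of no analytical test.

On the rigorous side, Miller and Yuan \cite{MY} constructed the resistance of the continuum clusters for $0<q<4$. They proved that its exponent lies between the dimensions of the red bonds and of the external perimeter. For site percolation this exponent has been identified with the lattice one \cite{DMMY}. Near $g=2$ these bounds, the best known to us, confine the slope of $t/\nu$ to $[-7/8,1/8]$.

In this work we expand about spanning trees, as has been done for cluster connectivities \cite{PRS}. With $\epsilon=g-2$, we find
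\begin{equation}\label{eq:main}
\frac t\nu=\frac54+\Big(2m-\frac78\Big)\epsilon+o(\epsilon),
\end{equation}
where $m$ is an average over loops of the Schramm-Loewner evolution SLE$_2$. We show that
\begin{equation}\label{eq:bounds}
0.17653\ldots=\frac16+\frac{4\,(65-12\sqrt3)}{1815\,\pi^2}\;\le\; m\;\le\;\frac{2}{\pi^2}=0.20264\ldots
\end{equation}
Equation~(\ref{eq:conj}) would require $m=7/40=0.175$, which is excluded. Equation~(\ref{eq:bounds}) is a statement about SLE$_2$ alone and is deduced from known theorems. Equation~(\ref{eq:main}) is a perturbative derivation under explicit scaling assumptions, and not a mathematical proof for the lattice model.

Section~\ref{sec:model} defines the model and the assumptions. Section~\ref{sec:methods} derives Eq.~(\ref{eq:main}) and couples the loops to a free field. Equation~(\ref{eq:bounds}) is obtained in Sec.~\ref{sec:results} and discussed in Sec.~\ref{sec:discussion}. We conclude in Sec.~\ref{sec:conclusion}.

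\section{Model}\label{sec:model}

We consider a square lattice of size $L$ with free boundary. A configuration with $b$ bonds and $N_c$ clusters has weight $v^bq^{N_c}$, and the critical line is $v=\sqrt q$. By Euler's relation, the critical weight is proportional to
\begin{equation}\label{eq:weight}
(\sqrt q\,)^{N_c-1+N_\circ},\qquad \sqrt q=2\sin(\pi\epsilon/4),
\end{equation}
where $N_\circ$ is the number of independent cycles. Only spanning trees survive at $q=0$.

We fix two terminals $A$ and $B$ on the boundary, at a distance of order $L$. The symbol $\langle\cdot\rangle$ denotes the average given that they are connected. The backbone is the union of the self-avoiding paths from $A$ to $B$, and the red bonds are those common to all these paths. The resistance between the terminals grows as $L^{t/\nu}$. The number $N_R$ of red bonds, and the length of the leftmost or rightmost path, have the Coulomb gas dimensions \cite{Coniglio,Duplantier}
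\begin{equation}\label{eq:dims}
d_R=1+\frac2g-\frac{3g}8=\frac54-\frac78\epsilon+O(\epsilon^2),\qquad
d_E=1+\frac g8=\frac54+\frac18\epsilon .
\end{equation}

Besides these values, the expansion uses two assumptions.

(A1) Each of these observables, as well as the backbone mass and the shortest path, obeys a scaling law $\langle O\rangle\simeq \mathcal A(q)L^{D(q)}$ that may be differentiated with respect to $\sqrt q$ at $q=0$. This is the standard way of reading the correction to an exponent from the coefficient of $\ln L$.

(A2) At $q=0$, sums over large lattice cycles may be replaced by their continuum limit. The cycles become SLE$_2$ loops \cite{KK,BD,Zhan}, and the number of bonds becomes the natural length, that is, the $5/4$-dimensional Minkowski content \cite{LR,LV}.

\section{Methods}\label{sec:methods}

\subsection{Expansion about spanning trees}

At order $\sqrt q$, Eq.~(\ref{eq:weight}) admits forests with two trees and spanning unicycles, which are connected and have one cycle. Unless a cycle belongs to the backbone, all the observables above equal $N_R$.

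Suppose that a cycle of length $\ell$ belongs to the backbone. The branches from $A$ and $B$ then reach it at distinct points $a$ and $b$, which split it into arcs of lengths $u\ell$ and $(1-u)\ell$. Each observable has the form
\begin{equation}
O_f=N_R+\ell f(u).
\end{equation}
The parallel law gives $f=u(1-u)$ for the resistance. The backbone mass has $f=1$, and the mean length of the leftmost and rightmost paths has $f=1/2$.

Subtracting $N_R$ removes the forests, all other unicycles, and the correction to the normalization. On a finite lattice we therefore have exactly
\begin{equation}\label{eq:first}
\langle O_f\rangle-\langle N_R\rangle=\sqrt q\;\Sigma_f+O(q),\qquad
\Sigma_f=\frac1{\mathcal N}\sum \ell f(u).
\end{equation}
Here $\mathcal N$ is the number of spanning trees, and the sum runs over the unicycles whose cycle lies in the backbone. By (A1), the first-order term of $D_f-d_R$, where $D_f$ is the exponent of $O_f$, is proportional to the coefficient of $L^{5/4}\ln L$ in $\Sigma_f$. The proportionality constant does not depend on $f$.

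\subsection{Ensemble of cycles}

The number of unicycles with a given cycle, divided by $\mathcal N$, is the probability that a uniform spanning tree contains all the bonds of that cycle except a specified one. For cycles far from the boundary, its continuum limit is the SLE$_2$ loop measure. We write a loop as $z_0+r\eta$, with $\eta$ normalized so that the conformal map from $|z|>1$ onto its exterior is
\begin{equation}\label{eq:psi}
\psi(z)=z+\frac{b_1}{z}+\frac{b_2}{z^2}+\cdots .
\end{equation}
By invariance under translations and dilations, the loop measure is $d^2z_0\,r^{-3}dr\,\mu(d\eta)$, where $\mu$ is a rotation-invariant measure on shapes. We label the point $\psi(e^{i\theta})$ of $\eta$ by the angle $\theta$.

Given the cycle, the rest of the unicycle is a uniform forest rooted on it. The probability that the two branches end at the pair $\{a,b\}$ is
\begin{equation}\label{eq:fomin}
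p(a,b)=\frac{\det\Delta_-}{\det\Delta_+}\,
\big|H(A,a)H(B,b)-H(A,b)H(B,a)\big| .
\end{equation}
Here $\Delta_+$ and $\Delta_-$ are the Laplacians outside the cycle, absorbing on it and respectively periodic and antiperiodic around it. The function $H$ is the hitting kernel of $\Delta_-$. This is Fomin's identity \cite{Fomin} with the sign twist used in Refs.~\cite{Kenyon,Lawler}. The twist gives both pairings of terminals and end points the same sign. It does not affect the determinant left after deleting the branches, because no circuit around the cycle then remains.

For $r\ll L$, the exterior of the cycle is conformally a cylinder of circumference $2\pi$ and length $T=\ln(L/r)+O(1)$. To leading order the $O(1)$ term depends on $z_0/L$ but not on $\eta$. A mode of angular momentum $n$ contributes $\cosh nT$ to the determinant, with $n$ integer for $\Delta_+$ and half-integer for $\Delta_-$. The regularized sums $\sum_{n\ge1}(n-\frac12)=\frac1{24}$ and $\sum_{n\ge1}n=-\frac1{12}$ give $\det\Delta_-/\det\Delta_+\propto e^{T/4}$. The modes $n=\pm\frac12$ give $H(A,a)\propto e^{-T/2}\cos[(\theta_A-\theta_a)/2]\,d\theta_a$. Hence
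\begin{equation}\label{eq:attach}
p\propto (r/L)^{3/4}\sin(\theta/2)\,d\theta_a\,d\theta_b ,
\end{equation}
where $\theta=\theta_b-\theta_a\in(0,2\pi)$ and the prefactor is independent of $\eta$.

The length of the cycle is $r^{5/4}\ell(\eta)$, with $\ell(\eta)$ the natural length of $\eta$. The integral over positions and sizes is therefore
\[
\int d^2z_0\int\frac{dr}{r^3}\,(r/L)^{3/4}\,r^{5/4}\;\propto\; L^{5/4}\ln L .
\]
It follows that $\Sigma_f\propto \E[f(u)]\,L^{5/4}\ln L$, where the average $\E$ is defined in two steps. The shape is drawn with probability proportional to $\ell(\eta)\mu(d\eta)$. The angles are then drawn independently of it, with density $\sin(\theta/2)/8\pi$.

Thus $D_f-d_R=K\epsilon\,\E[f]+o(\epsilon)$, with $K$ independent of $f$. For $f=1/2$, Eq.~(\ref{eq:dims}) gives $d_E-d_R=\epsilon+O(\epsilon^2)$, so $K=2$ and
\begin{equation}\label{eq:Df}
D_f=\frac54+\Big(2\,\E[f(u)]-\frac78\Big)\epsilon+o(\epsilon).
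\end{equation}
For the resistance this is Eq.~(\ref{eq:main}), with
\begin{equation}
m=\E[u(1-u)] .
\end{equation}

\subsection{Coupling to a free field}\label{sec:field}

We do not know the law of $u$. We will compare it with the corresponding fraction of Liouville quantum length, whose law can be computed. Set $\gamma=\sqrt2$ and $Q=\gamma/2+2/\gamma=3\gamma/2$.

Given $\eta$, let $h$ be the centered Gaussian field on $\eta$ with covariance $-\ln|z-z'|$. Since $\eta$ has capacity one, this is the planar free field with its harmonic average over $\eta$ set to zero. On the unit circle define
\begin{equation}
\phi=h\circ\psi+Q\ln|\psi'|,\qquad dY=e^{\gamma\phi/2}\,d\theta ,
\end{equation}
with the usual regularization. The measure $dY$ is the quantum length, and $Y$ denotes its total mass. Let $P$ be the law of the centered Gaussian field on the unit circle with covariance $-2\ln|e^{i\theta}-e^{i\theta'}|$. We use three known results.

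(I1) The quantum length of SLE$_2$ is a constant times the multiplicative chaos $:\!e^{\gamma h/2}\!:d\ell$ built on the natural length \cite{Benoist,PS}; see also Ref.~\cite{DS}. In particular, its mean given $\eta$ is a constant times $d\ell$.

(I2) An SLE$_2$ loop cuts a quantum sphere into two quantum disks that are independent given their common perimeter $S$. Integrating out one of them weights the other by $S^{-1-4/\gamma^2}=S^{-3}$ (Theorem~1.1 of Ref.~\cite{AHSloop}).

(I3) Chordal SLE$_2$ cuts a quantum disk of weight $4$ and side lengths $(S_1,S_2)$ into two disks of weight $2$ and side lengths $(S_1,s)$ and $(s,S_2)$, where $s$ is integrated with Lebesgue measure \cite{AHSdisk}. The marked points of a disk of weight $2$ are typical for the boundary length \cite{DMS}. If one of them is forgotten, the measure depends only on the perimeter.

In (I2), we mark a point of one disk according to area and send it to infinity. In the Liouville description of these surfaces \cite{AHSint,ARS}, the field of the sphere on $\eta$ is $h+k$, where the constant $k$ has weight $e^{(\gamma-2Q)k}dk$. The boundary field of the marked disk is $\phi+k$, with weight $P(d\phi)\,e^{(\gamma-Q)k}dk$. The other disk multiplies this by $(e^{\gamma k/2}Y)^{-3}$, after which the two weights of $k$ coincide. So if $\eta$ is drawn from $\mu$, the law of $\phi$ is proportional to $Y^{-3}P$.

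We now weight the law of $(\eta,h)$ by $Y$ and draw a point $\xi$ of the unit circle from $\rho=dY/Y$. We put $Z=\psi(\xi)$. Let $\lambda$ be the natural length of $\eta$, carried to the circle by $\psi^{-1}$ and normalized to mass one. The resulting probability law has three properties.

(a) By (I1), $\eta$ has law proportional to $\ell\mu$, so we may keep the symbol $\E$. Given $\eta$, the point $\xi$ has law $\lambda$, and $\E[\rho\,|\,\eta]=\lambda$.

(b) The law of $\phi$ is proportional to $Y^{-2}P$. Given $\eta$ and $\phi$, the point $\xi$ has law $\rho$.

(c) By (I1) and Girsanov's theorem, given $\eta$ and $\xi$ the field $h$ is Gaussian, with unchanged covariance and with mean $-\frac\gamma2\ln|z-Z|$.

\section{Results}\label{sec:results}

We first express $m$ through the Fourier coefficients of $\lambda$, which gives the upper bound. We then compute the quantum counterpart of $m$ and five second moments. Together they give the lower bound.

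\subsection{Upper bound}

For a probability measure $\sigma$ on the circle, let $M[\sigma]$ be the average of $u(1-u)$ over the two angles, where $u$ is now the $\sigma$-mass of the arc from $\theta_a$ to $\theta_b$. Then $m=\E M[\lambda]$.

The product $u(1-u)$ is the probability that, of two points drawn from $\sigma$, the first lies in the arc and the second does not. For points at angles $0$ and $\varphi\in(0,2\pi)$, this happens with probability
\[
\frac1{8\pi}\int_{\varphi-2\pi}^0d\theta_a\int_0^\varphi d\theta_b\,\sin\frac{\theta_b-\theta_a}2=\frac1\pi\sin\frac\varphi2 .
\]
The Fourier series of $|\sin(\varphi/2)|$ then yields
\begin{equation}\label{eq:fourier}
M[\sigma]=\frac2{\pi^2}-\frac4{\pi^2}\sum_{n\ge1}\frac{|\hat\sigma_n|^2}{4n^2-1},\qquad
\hat\sigma_n=\int e^{in\theta}d\sigma .
\end{equation}
In particular, $m\le2/\pi^2$.

By (a), $\hat\lambda_n=\E[\hat\rho_n|\eta]$, so $\E|\hat\lambda_n|^2\le\E|\hat\rho_n|^2$. We apply this for $n\ge2$ and keep the term $n=1$ exactly. With $c=\hat\rho_1$ and $w=\hat\lambda_1$,
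\begin{equation}\label{eq:gain}
m\ge \E M[\rho]+\frac4{3\pi^2}\big(\E|c|^2-\E|w|^2\big).
\end{equation}

\subsection{Fraction of quantum length}\label{sec:uniform}

We show that the $\rho$-mass of the arc is uniform on $[0,1]$. The argument combines Sheffield's quantum zipper \cite{Sheffield} with the change of insertion introduced in Refs.~\cite{AHSint,ARS}.

Let $\phi$ denote for the moment the free-boundary field in the unit disk, with boundary law $P$. For real $\alpha$, let $\mathsf M_\alpha$ be the measure on the field $\Phi=\phi-\alpha\ln|z|+k$ and two boundary points $a,b$, with weight
\[
P(d\phi)\,e^{(\alpha-Q)k}dk\,d\theta_a\,d\theta_b .
\]
Let $S_1$ and $S_2$ be the quantum lengths of the two boundary arcs for $\Phi$.

A disk of weight $4$ has boundary insertions of strength $Q+\gamma/2-4/\gamma=0$. With an area-typical point moved to the origin, it is therefore described by $\sin^{-2}(\theta/2)\,\mathsf M_\gamma$ \cite{AHSint}. The sine factor is the inverse square of the conformal radius of that point in the strip with ends $a$ and $b$.

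Run an SLE$_2$ from $a$ to $b$ and cut along its first $\tau$ units of quantum length. Map the slit disk back to the disk by a conformal map $G$ with $G(0)=0$, and mark the tip in place of $a$. A tilde denotes quantities after this operation. In (I3), it moves a marked point of each piece, changing $(S_1,s,S_2)$ into $(S_1+\tau,s-\tau,S_2+\tau)$. It thus sends $\sin^{-2}(\theta/2)\,\mathsf M_\gamma$, restricted to curves longer than $\tau$, to the same measure restricted to $S_1,S_2>\tau$.

We multiply both sides of this identity by
\[
\delta^{(\alpha^2-\gamma^2)/2}\,e^{(\alpha-\gamma)\tilde\Phi_\delta}\,\sin^3(\tilde\theta/2),
\]
where $\tilde\Phi_\delta$ is the average over the circle $|z|=\delta$, and let $\delta\to0$. After the cut, Girsanov's theorem turns the measure into $\sin(\theta/2)\,\mathsf M_\alpha$. Before the cut, we use $\tilde\Phi=\Phi\circ G^{-1}+Q\ln|(G^{-1})'|$ and obtain $\sin(\theta/2)\,\mathsf M_\alpha$ with the curve weighted by
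\begin{equation}\label{eq:mart}
|G'(0)|^{\,2-\alpha(Q-\alpha/2)}\;\frac{\sin^3(\tilde\theta/2)}{\sin^3(\theta/2)} .
\end{equation}

Choose $\alpha=5\gamma/2$. The exponent is then $3/4$, and Eq.~(\ref{eq:mart}) is the Green's function martingale of SLE$_2$. It conditions the curve to pass through the origin \cite{LR}. The only restriction left before the cut is that the curve accumulate quantum length $\tau$ before arriving there. By (I1), its quantum length at distances of order $\delta$ from the origin scales as
\[
\delta^{\,5/4+\gamma^2/8-\gamma\alpha/2+o(1)}=\delta^{-1+o(1)} .
\]
This diverges, so the restriction is void. Under $\sin(\theta/2)\,\mathsf M_{5\gamma/2}$, the distribution of $(S_1,S_2)$ is therefore invariant under adding any $\tau>0$ to both lengths.

On the other hand, with $S=S_1+S_2=e^{\gamma k/2}Y$, the weight of $k$ is $e^{\gamma k}dk\propto Y^{-2}S\,dS$. By (b), the same distribution is proportional to $S\,dS\,\Pi(du)$, where $u=S_1/S$ and $\Pi$ is the law under $\E$ of the $\rho$-mass of the arc.

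Shift invariance makes this distribution the product of $dS$ and a measure in $S_1-S_2$. Scaling and the symmetry $S_1\leftrightarrow S_2$ force the latter to be Lebesgue measure. Since $dS_1dS_2=S\,dS\,du$, the law $\Pi$ is uniform, and
\begin{equation}\label{eq:sixth}
\E M[\rho]=\frac16 .
\end{equation}
This gives $m\ge1/6$, which is still compatible with Eq.~(\ref{eq:conj}). To exclude it we need the last term of Eq.~(\ref{eq:gain}).

\subsection{Exact moments}

The disk one-point function with a bulk insertion $\alpha$ at $z$ is proportional to $(1-|z|^2)^{-\alpha(Q-\alpha/2)}$ by M\"obius covariance \cite{HRV}. Its expression as a chaos moment is
\[
(1-|z|^2)^{-\alpha^2/2}\;E_P\Big[\Big(\int|1-\bar ze^{i\theta}|^{-\gamma\alpha}dY\Big)^{2(Q-\alpha)/\gamma}\Big],
\]
where $E_P$ is the average under $P$. For $\alpha=5\gamma/2$, comparing the two and using (b) gives
\[
\E\Big[\Big(\int|1-\bar ze^{i\theta}|^{-5}d\rho\Big)^{-2}\Big]=(1-|z|^2)^5 .
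\]
The terms in $|z|^2$ read $\frac{75}2\E|c|^2-\frac{25}2=-5$, so that
\begin{equation}\label{eq:c}
\E|c|^2=\frac15 .
\end{equation}
This value can also be obtained from the results of Ref.~\cite{CN}.

We next compute the moments of the first mode of the field,
\[
X=\frac1{2\pi}\int_0^{2\pi}\phi(e^{i\theta})\,e^{i\theta}d\theta ,
\]
in two ways. The first uses (b). Since $E_P[X\phi(e^{i\theta})]=e^{i\theta}$, Gaussian integration by parts gives $E_P[XF]=E_P[\partial F]$, where $\partial$ is the derivative with respect to $\phi$ in the direction $e^{i\theta}$. One has
\[
\partial Y=\tfrac\gamma2\,Yc,\qquad \partial\bar c=\tfrac\gamma2(1-|c|^2),\qquad \partial\bar X=1 .
\]
Taking $F=Y^{-2}\bar c$ and then $F=Y^{-2}\bar X$, we find
\begin{equation}\label{eq:X}
\E[X\bar c]=\frac\gamma2\big(1-3\,\E|c|^2\big)=\frac\gamma5,\qquad
\E|X|^2=1-\gamma\,\E[c\bar X]=\frac35 .
\end{equation}

The second way uses (c). By Eq.~(\ref{eq:psi}), $\ln\psi'(z)=O(z^{-2})$ has no first mode, so $X$ is the first mode of $h\circ\psi$. For $z'$ on $\eta$ we have $\ln[(\psi(z)-z')/z]=-z'/z+O(z^{-2})$, and hence
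\[
-\frac1{2\pi}\int_0^{2\pi}\ln|\psi(e^{i\theta})-z'|\,e^{i\theta}d\theta=\frac{z'}2 .
\]
This is the covariance of $X$ with $h(z')$. Given $\eta$ and $\xi$, the mean and the variance of $X$ are therefore
\begin{equation}\label{eq:cond}
\E[X|\eta,\xi]=\frac\gamma4Z,\qquad
\frac1{2\pi}\int_0^{2\pi}\frac{\psi(e^{i\theta})}2\,e^{-i\theta}d\theta=\frac12 .
\end{equation}
It follows that $\E|X|^2=\frac18\E|Z|^2+\frac12$ and $\E[X\bar\xi]=\frac\gamma4\E[Z\bar\xi]$. By (b), $\E[X\bar\xi]=\E[X\bar c]$. Comparison with Eq.~(\ref{eq:X}) gives two exact moments of a length-typical point of the loop,
\begin{equation}\label{eq:Z}
\E|Z|^2=\frac45,\qquad \E[Z\bar\xi]=\frac45 .
\end{equation}

\subsection{Lower bound}

Let $\zeta=\E[Z|\eta]$ be the center of mass of the loop, and define
\[
V_1=c-\frac\gamma4X,\qquad V_2=Z-\frac23\,\xi .
\]
By (a) and Eq.~(\ref{eq:cond}), $\E[V_1|\eta]=w-\zeta/8$ and $\E[V_2|\eta]=\zeta-2w/3$. The unknown $\zeta$ cancels in the combination
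\begin{equation}\label{eq:comb}
\E\Big[V_1+\frac18V_2\,\Big|\,\eta\Big]=\frac{11}{12}\,w .
\end{equation}
Equations~(\ref{eq:c}), (\ref{eq:X}), and (\ref{eq:Z}), together with $|\xi|=1$, give
\[
\E|V_1|^2=\frac15-\frac15+\frac3{40}=\frac3{40},\qquad
\E|V_2|^2=\frac45-\frac{16}{15}+\frac49=\frac8{45} .
\]
Conditional averaging does not increase the mean square. The triangle inequality applied to Eq.~(\ref{eq:comb}) therefore yields
\begin{equation}
\E|w|^2\le\Big(\frac{12}{11}\Big)^2\Big(\sqrt{\frac3{40}}+\frac18\sqrt{\frac8{45}}\,\Big)^2=\frac{56+12\sqrt3}{605} .
\end{equation}
Inserting this bound and Eqs.~(\ref{eq:sixth}) and (\ref{eq:c}) in Eq.~(\ref{eq:gain}), we obtain
\[
m\ge\frac16+\frac4{3\pi^2}\,\frac{65-12\sqrt3}{605},
\]
which completes the derivation of Eq.~(\ref{eq:bounds}).

\section{Discussion}\label{sec:discussion}

Table~\ref{tab} collects the resulting slopes. The allowed interval is about nineteen times narrower than the one implied by Ref.~\cite{MY}, and it does not contain the slope $-21/40$ of Eq.~(\ref{eq:conj}). The gap is only $0.003$, but it separates two numbers known in closed form. For all sufficiently small $q>0$, the exponent is thus strictly larger than conjectured. The numerical discrepancy at $q=1$ has the same sign.

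\begin{table}[h]
\caption{\label{tab}Slope of $t/\nu$ as a function of $g$ at $g=2$. The bounds in the last row are rounded outward.}
\begin{tabular}{lc}
\hline\hline
Source & Slope\\
\hline
Bounds of Ref.~\cite{MY} & $[-0.875,\;0.125]$\\
Conjecture of Ref.~\cite{PAH} & $-0.525$\\
Equations~(\ref{eq:main}) and (\ref{eq:bounds}) & $(-0.5220,\;-0.4697)$\\
\hline\hline
\end{tabular}
\end{table}

The expansion can be tested on an exponent that was not used to derive it. For $f=1$, Eq.~(\ref{eq:Df}) predicts the backbone dimension $d_B=5/4+9\epsilon/8+o(\epsilon)$, with no free parameter. The exact result \cite{NQSZ} is
\[
d_B=2-\frac g8\Big[\vartheta^2-\Big(1-\frac4g\Big)^2\Big],\qquad
\sin\frac{\pi g\vartheta}2=\vartheta\sin\frac{\pi g}2 ,
\]
with the root that tends to $2$ as $g\to2$. This root is $\vartheta=2-2\epsilon+O(\epsilon^2)$, which gives precisely the slope $9/8$.

The attachment law in Eq.~(\ref{eq:attach}) has a separate test. On a Liouville surface, the blobs of the backbone are described at every $0<q<4$ by disks of weight $2$, whose perimeter is split uniformly between the two sides \cite{DMS}. Section~\ref{sec:uniform} recovers this uniform law from the factor $\sin(\theta/2)$.

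The random walk exponents measured in Ref.~\cite{PAH} follow from $d_w=d_B+t/\nu$ and $d_s=2d_B/d_w$:
\[
d_w=\frac52+\Big(\frac14+2m\Big)\epsilon+o(\epsilon),\qquad
d_s=1+\frac45(1-m)\,\epsilon+o(\epsilon).
\]
Their slopes lie in $(0.603,0.656)$ and $(0.637,0.659)$, respectively.

We have not found the exact value of $m$. The expansion also gives no estimate of how small $q$ must be, and it does not affect the measurements of Ref.~\cite{PAH}, which were made for $q\ge1$. Turning Eq.~(\ref{eq:main}) into a theorem for the continuum exponent of Ref.~\cite{MY} would require control of the remainder uniformly over scales, which we have not attempted.

\section{Conclusion}\label{sec:conclusion}

To first order in $\sqrt q$, the conductivity exponent of Coniglio-Klein clusters is fixed by the way in which the backbone divides a single SLE$_2$ loop. Coupling this loop to a free field gives closed-form bounds on the first-order coefficient. Under the standard scaling assumptions, the slope of $t/\nu$ at $g=2$ lies between $-0.5220$ and $-0.4697$. This rules out the formula $40g\,t/\nu=72+20g-3g^2$, and any replacement for it must satisfy the same bounds.

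\end{document}
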